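\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathrm E}
\renewcommand{\Pr}{\mathrm P}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Kg}{\mathcal K_{\mathrm{gen}}}
\newcommand{\Jg}{\mathcal J_{\mathrm{gen}}}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}

\title{Optimal local Pinsker inequalities via quadratic Stein equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local Pinsker inequality bounds the total variation distance to a target law by a constant times the square root of a Fisher information distance. For both discrete information distances of Ley and Swan we characterize the targets which admit such an inequality, and we compute the best constant of every target up to a universal factor. We then find exact constants. For the Poisson family and the scaled Fisher information, the best uniform constant is $\max_\lambda(1-e^{-\lambda})/\sqrt\lambda=0.6381\ldots$, and the bound extends to ultra log-concave targets. For the Gaussian law, in any dimension, the best constant in Shimizu's inequality is $\frac12\sqrt{\log2}=0.4162\ldots$. This is also the limit of the best Poisson constant as $\lambda\to\infty$.
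\end{abstract}

\section{Introduction}

Consider random variables $X\sim p$ and $Y\sim q$, and write
\[
\TV(p,q)=\sup_A|\Pr(X\in A)-\Pr(Y\in A)|.
\]
Pinsker's inequality $2\TV^2\le d_{\rm KL}(q\|p)$ controls this distance by the relative entropy. Its local versions use a Fisher information instead, which is often easier to estimate for sums of independent variables.

First let the target be the standard Gaussian law $\gamma$, and put $J(q)=\int|\nabla f|^2/f\,d\gamma$ for $q=f\gamma$. Shimizu's inequality \cite{Sh} has the form $\TV\le\kappa\sqrt J$. It is quoted in \cite{LS} with $\kappa=\sqrt2$. The smallest constant we know of in the literature is $1/2$. It follows from Pinsker's inequality and the logarithmic Sobolev inequality, or from Guillin, L\'eonard, Wu and Yao \cite[Theorem 3.1]{GLWY}.

Next let the target be discrete. Building on \cite{BJKM,KHJ}, Ley and Swan \cite{LS} introduced
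\[
\Jg=\E_q\Big[\Big(\frac{q(Y-1)}{q(Y)}-\frac{p(Y-1)}{p(Y)}\Big)^2\Big],\qquad
\Kg=\E_q\Big[\Big(\frac{p(Y)q(Y+1)}{p(Y+1)q(Y)}-1\Big)^2\Big]
\]
in order to obtain inequalities
\begin{equation}\label{eq:LP}
\TV(p,q)\le\kappa\sqrt{\Jg},\qquad \TV(p,q)\le\kappa\sqrt{\Kg}
\end{equation}
with $\kappa$ depending on $p$ alone. We denote the smallest such constants by $\kappa_J(p)$ and $\kappa_K(p)$; they may be infinite. Theorems 3.1 and 3.2 of \cite{LS} give \eqref{eq:LP} under an assumption on the solutions of the Stein equation. Their constants are $L^2(q)$ norms of these solutions, and so depend on $q$. The Stein factors of Ernst and Swan \cite{ES} lead to
\begin{equation}\label{eq:ES}
\max\{\kappa_J(p),\kappa_K(p)\}\le\sup_x\frac{\Pr(X\le x)\Pr(X>x)}{p(x)}.
\end{equation}
Other sufficient conditions come from Poincar\'e inequalities \cite{KHJ,GLWY} and from modified logarithmic Sobolev inequalities \cite{BL,Jo,LRS}.

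For $p=Po(\lambda)$ one usually works with the scaled Fisher information $\K=\lambda\Kg$. Let $\kappa(\lambda)=\kappa_K(Po(\lambda))/\sqrt\lambda$ be the best constant in $\TV\le\kappa\sqrt{\K}$. Ley and Swan obtain the constant $\min\{\sqrt\lambda,\sqrt{2/e}\}$, where $\sqrt{2/e}=0.857\ldots$. In the present normalization of $\TV$, the argument of Kontoyiannis, Harremo\"es and Johnson \cite{KHJ} gives $1/\sqrt2=0.707\ldots$. As $\lambda\to\infty$, the bound \eqref{eq:ES} gives no less than $\sqrt{\pi/8}=0.626\ldots$.

In this paper we prove upper bounds together with matching lower bounds.
\begin{enumerate}
\item For \emph{every} target on an interval of $\Z$, each of $\kappa_J(p)^2$ and $\kappa_K(p)^2$ lies between $B/18$ and $4B$, for a number $B$ read off an explicit recursion (Theorem \ref{th:all}). This is a necessary and sufficient condition for \eqref{eq:LP}. It can hold when the Poincar\'e inequality fails and the right side of \eqref{eq:ES} is infinite.
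\item The best uniform Poisson constant is
\[
\max_{\lambda>0}\kappa(\lambda)=\kappa_*:=\max_{\lambda>0}\frac{1-e^{-\lambda}}{\sqrt\lambda}=0.6381\ldots.
\]
The inequality extends to ultra log-concave targets, and for $\K\ge1.15$ it improves to the sharp bound $\TV\le1-e^{-\K}$ (Theorem \ref{th:ulc}).
\item The best constant in Shimizu's inequality is $\frac12\sqrt{\log2}$ (Theorem \ref{th:gauss}). It gives the exact asymptotics of $\kappa_J$ and $\kappa_K$ for log-concave targets obeying the local central limit theorem. In particular $\kappa(\lambda)\to\frac12\sqrt{\log2}$ (Theorem \ref{th:limit}).
\end{enumerate}
Optimality always refers to the class of all $q$. As in the main theorems of \cite{LS}, we impose no matching of moments.

\subsection{Sketch of the method}

The approach of \cite{LS} writes $\E_q[l]-\E_p[l]=\E_q[g\,r]$, where $r$ is a score function and $g$ solves a linear Stein equation. The Cauchy--Schwarz inequality then leaves the factor $\E_q[g^2]$. Replacing it by $\sup g^2$ can be very wasteful. We put the term $g^2$ into the equation instead, which turns it into a Riccati equation. Supersolutions of this equation prove the inequality, and exact solutions produce nearly extremal laws $q$.

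Riccati substitutions are classical for Hardy inequalities, and Theorem \ref{th:all} is an analogue of the criteria of Muckenhoupt \cite{Mu} and Miclo \cite{Mi} for an energy which is not quadratic. The related duality between information inequalities and principal eigenvalues is developed in \cite{GLWY}. For the constant $\kappa_*$ we use a different device: the $\Phi$-entropy method of \cite{Wu,Ch,LRS}, applied to convex functions designed for the total variation distance.

\subsection{Plan of the paper}

Section \ref{sec:tools} fixes the conventions and states three lemmas. Section \ref{sec:main} derives the inequalities and their optimality. The Appendix contains the proofs of two of the lemmas, and examples.

\section{A quadratic version of the density approach}\label{sec:tools}

Let $p$ be a mass function whose support $S$ is an interval of $\Z$ with at least two points. Let $q$ be any mass function carried by $S$, and put $f=q/p$ and $\Delta f(x)=f(x+1)-f(x)$. Sums involving $\Delta f(x)$ run over those $x$ for which $x,x+1\in S$. Given weights $c(x)>0$, set
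\[
\I_c(f)=\sum_x c(x)\frac{(\Delta f(x))^2}{f(x)},
\]
with $0/0=0$ and $t/0=\infty$ for $t>0$. We take as precise definitions
\[
\Kg=\I_p(f),\qquad \Jg=\sum_x\frac{p(x)^2}{p(x+1)}\frac{(\Delta f(x))^2}{f(x+1)}.
\]
In the setting of \cite{LS}, where both supports are intervals starting at $0$, these are the functionals of the Introduction, except that we omit the indeterminate term of $\Kg$ at a finite right endpoint of $S$. After the reflection $\check p(x)=p(-x)$, the functional $\Jg$ also has the form $\I_c$, with weights $\check c(x)=\check p(x+1)^2/\check p(x)$. By Cauchy--Schwarz,
\begin{equation}\label{eq:L1}
\sum_xp(x)|\Delta f(x)|\le\min\{\sqrt{\Jg},\sqrt{\Kg}\}.
\end{equation}

\begin{definition}\label{def:B}
Fix a median $m\in S$ of $p$. Put $T(x)=\Pr(X\ge x)$ for $x>m$ and $T(x)=\Pr(X\le x)$ for $x<m$, so that $T\le1/2$. For $B>0$ define the positive function $z=z_B$ on $S$ by $z(m)=1$ and
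\begin{equation}\label{eq:rec}
z(x+1)+\frac{z(x+1)^2}{Bc(x)}=z(x)\quad(x\ge m),\qquad
\frac1{z(x)}=\frac1{z(x+1)}+\frac1{Bc(x)}\quad(x<m).
\end{equation}
With $\inf\emptyset=\infty$, set
\[
B(p,c)=\inf\{B>0:\ z_B(x)\ge T(x)\text{ for all }x\in S\setminus\{m\}\}.
\]
\end{definition}

Both recursions are solved outwards from $m$. The function $z_B$ decreases away from $m$ and increases with $B$.

\begin{lemma}\label{lem:disc}
Fix $B>0$ and put $\bar z(x)=\min\{z(x),z(x+1)\}$.

(i) If $f\ge0$ and $\I_c(f)<\infty$, then $U=\sum_x\bar z(x)|\Delta f(x)|$ is finite and
\[
U^2\le2B\,\I_c(f)\,(f(m)+U).
\]

(ii) For each $x_0\in S\setminus\{m\}$ there is a monotone $f\ge1$, varying only between $m$ and $x_0$, such that $f(m)=1$ and $0<\I_c(f)\le\frac4B(z(x_0)f(x_0)-1)$.
\end{lemma}

\begin{proof}
(i) For $x\ge m$, \eqref{eq:rec} gives
\[
\frac{f(x)\bar z(x)^2}{Bc(x)}=-f(x)\Delta z(x)=-\Delta(fz)(x)+\bar z(x)\Delta f(x).
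\]
For $x<m$, the quantity $z(x)^2/(Bc(x))$ is at most $\Delta z(x)$ and also at most $z(x)$. Since $f(x)\le f(x+1)+|\Delta f(x)|$,
\[
\frac{f(x)\bar z(x)^2}{Bc(x)}\le f(x+1)\Delta z(x)+z(x)|\Delta f(x)|\le\Delta(fz)(x)+2\bar z(x)|\Delta f(x)|.
\]
Sum over a finite interval containing $m$, and call $U'$ the corresponding partial sum of $U$. We get $\sum f\bar z^2/c\le2B(f(m)+U')$. Cauchy--Schwarz gives the claim for $U'$. The partial sums are therefore bounded, and we pass to the limit.

(ii) If $x_0>m$, put $f(x+1)=f(x)\big(1+2z(x+1)/(Bc(x))\big)$ for $m\le x<x_0$. Then
\[
c(x)\frac{(\Delta f(x))^2}{f(x)}=\frac{4f(x)z(x+1)^2}{B^2c(x)}=\frac4B\Delta(fz)(x).
\]
If $x_0<m$, put $f=z^{-2}$ on $[x_0,m]$. Since $f$ decreases there,
\[
c(x)\frac{(\Delta f(x))^2}{f(x)}\le4c(x)\big(\Delta(1/z)(x)\big)^2=-\frac4B\Delta(fz)(x).
\]
In both cases the sum telescopes.
\end{proof}

A law $p$ with $\min S=0$ is \emph{ultra log-concave} if $x!\,p(x)$ is log-concave. Examples are the Poisson and binomial laws, and sums of independent nondegenerate Bernoulli variables. The next lemma is a variant of the $\Phi$-Sobolev inequality of L\'opez-Rivera and Shenfeld \cite{LRS}, to whom the constant $-\log p(0)$ is due. Their hypothesis that $D_H$ be jointly convex is replaced by \eqref{eq:breg}. The proof is in Appendix \ref{app:ulc}.

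\begin{lemma}\label{lem:ulc}
Let $p$ be ultra log-concave and $\Lambda=-\log p(0)$. Let $H:[0,\infty)\to[0,\infty)$ be $C^1$ and satisfy
\begin{equation}\label{eq:breg}
D_H(y,s):=H(y)-H(s)-H'(s)(y-s)\le\frac{(y-s)^2}s\qquad(y\ge0,\ s>0).
\end{equation}
Then $\E_p[H(f)]\le H(1)+\Lambda\Kg$. For each $\delta>0$, condition \eqref{eq:breg} holds for the convex function
\[
H_\delta(s)=\begin{cases}0,&0\le s\le\delta,\\ 4(\sqrt s-\sqrt\delta)^2,&\delta\le s\le4\delta,\\ s+s\log(s/(4\delta)),&s\ge4\delta.\end{cases}
\]
\end{lemma}

Finally we need a Gaussian counterpart of \eqref{eq:rec}. Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and put $L=\log2$. To $x\in\R$ we associate $a=\Phi(x)$ and $w=2a-1\in(-1,1)$. We write
\[
\dot P=\frac{1-w^2}2\frac{dP}{dw}=a(1-a)\frac{dP}{da},\qquad W(w)=\Big(\frac{a(1-a)}{\phi(x)}\Big)^2.
\]

\begin{definition}
For $\nu\in\R$, a \emph{$\nu$-supersolution} on $(-1,w_0]$ is a nonnegative $C^1$ function $P$ of $w$ such that $\dot P+P+\nu P^2\ge W$ on that interval.
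\end{definition}

For $\nu\ne0$, the substitution
\begin{equation}\label{eq:Z}
Z(x)=\frac1{\nu a}+\frac{P(w)}{a(1-a)}
\end{equation}
gives, by direct differentiation,
\begin{equation}\label{eq:ZP}
a^2(1-a)^2\Big(\frac{Z'}\phi+\nu Z^2-\frac1{\phi^2}\Big)=\dot P+P+\nu P^2-W.
\end{equation}
The following estimate, proved in Appendix \ref{app:gauss}, is the main step towards the Gaussian constant.

\begin{lemma}\label{lem:gauss}
We have $\int_{-\infty}^0\Phi^2/\phi\,dx=L/2$. Moreover, let $-1<u<1$ and $-u<v<1$, and put
\[
\tau=(u+v)/L,\qquad\alpha=\tau(1+v),\qquad\beta=\tau(1-v).
\]
There are an $\alpha$-supersolution $P^+$ on $(-1,u]$ and a $(-\beta)$-supersolution $P^-$ on $(-1,-u]$ such that
\[
P^+(u)+P^-(-u)\le\frac L{1-v^2}.
\]
\end{lemma}

\section{Optimal local Pinsker inequalities}\label{sec:main}

Throughout this section $V$ denotes the total variation distance between $q$ and the target.

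\subsection{Fisher information inequalities for arbitrary targets}

\begin{theorem}\label{th:all}
For any $p$ and any positive weights $c$, the best constant $\kappa\in(0,\infty]$ in $\TV(p,q)\le\kappa\sqrt{\I_c(q/p)}$ satisfies
\[
\tfrac1{18}B(p,c)\le\kappa^2\le4B(p,c).
\]
The same bounds hold for the Kolmogorov distance. In particular
\[
\tfrac1{18}B(p,p)\le\kappa_K(p)^2\le4B(p,p),\qquad
\tfrac1{18}B(\check p,\check c)\le\kappa_J(p)^2\le4B(\check p,\check c).
\]
\end{theorem}

\begin{proof}
Suppose that $z_B\ge T$, and let $f=q/p$ have finite energy. Telescoping from $m$ gives $\E_p|f-f(m)|\le U$, with $U$ as in Lemma \ref{lem:disc}. If $f(m)\le1$, then $V=\E_p(f-1)_+\le U$. If $f(m)>1$, then
\[
V=\E_p(1-f)_+\le\E_p(1-f/f(m))_+\le U/f(m).
\]
So $V\le\bar U:=U/\max\{1,f(m)\}$. Lemma \ref{lem:disc}(i) gives $\bar U^2/(1+\bar U)\le2B\I_c(f)$. As $t^2/(1+t)$ is increasing,
\[
V^2\le2B(1+V)\I_c(f)\le4B\I_c(f).
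\]

Now let $B<B(p,c)$, so that $z_B(x_0)<T(x_0)$ for some $x_0$. Take $f$ from Lemma \ref{lem:disc}(ii) and put $s=\E_p[f]-1$. Then
\[
s\ge T(x_0)(f(x_0)-1)\ge z(x_0)f(x_0)-\tfrac12,
\]
whence $0<\I_c(f)\le\frac4B(s-\frac12)$. The law $q=fp/(1+s)$ has energy $\I_c(f)/(1+s)$. It equals $p/(1+s)$ on a half-line of $p$-measure at least $1/2$, so its Kolmogorov distance to $p$ is at least $s/(2+2s)$. The ratio of the squared distance to the energy is thus at least
\[
\frac B{16}\,\frac{s^2}{(1+s)(s-\frac12)}\ge\frac B{16}\cdot\frac89.
\]
Since the Kolmogorov distance is at most $\TV$, both bounds hold for both distances.
\end{proof}

Appendix \ref{app:ex} shows that $\kappa_K(p)=\infty$ for polynomial tails. It also gives a target with $\kappa_K(p)\le2$ for which the right side of \eqref{eq:ES} is infinite and no Poincar\'e inequality $\mathrm{Var}_p(g)\le C\sum p(\Delta g)^2$ holds.

\subsection{Fisher information inequalities for Poisson and ultra log-concave targets}

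Let $k_0=1.146\ldots$ be the positive root of $e^k=k+2$. The maximum defining $\kappa_*$ is attained at the positive root $\lambda_*=1.256\ldots$ of $e^\lambda=1+2\lambda$.

\begin{theorem}\label{th:ulc}
Let $p$ be ultra log-concave, $\Lambda=-\log p(0)$ and $\K=\Lambda\Kg$. For every $q$,
\begin{align}
V&\le\kappa_*\sqrt{\K},\label{eq:u1}\\
V&\le1-e^{-\K}&&\text{if }\K\ge k_0,\label{eq:u2}\\
V&\le\tfrac12\sqrt{(1+V)\K}&&\text{if }V\le\sqrt2-1.\label{eq:u3}
\end{align}
The point mass at $0$ gives equality in \eqref{eq:u1} whenever $\Lambda=\lambda_*$, and in \eqref{eq:u2} whenever $\Lambda\ge k_0$. For Poisson targets, $\max_\lambda\kappa(\lambda)=\kappa_*$ and
\begin{equation}\label{eq:small}
\kappa(\lambda)=\frac{1-e^{-\lambda}}{\sqrt\lambda}\qquad(0<\lambda\le3/2).
\end{equation}
\end{theorem}

\begin{proof}
Given $\theta>0$, we choose $\delta$ so that the line $s\mapsto\theta(s-1)$ is tangent to $H_\delta$. For $\theta\le2$ take $\delta=1-\theta/4$, with contact at $s=1/\delta$. For $\theta\ge2$ take $4\delta=\theta e^{2-\theta}$, with contact at $s=\theta$. Then $H_\delta(s)\ge\theta(s-1)_+$, and Lemma \ref{lem:ulc} gives
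\begin{equation}\label{eq:dual}
\theta V\le\K+g(\theta),\qquad
g(\theta):=H_\delta(1)=\begin{cases}(2-\sqrt{4-\theta})^2,&0<\theta\le2,\\ (2-\sqrt{\theta e^{2-\theta}})^2,&2\le\theta\le\theta_0,\\ \theta-1-\log\theta,&\theta\ge\theta_0,\end{cases}
\end{equation}
where $\theta_0=e^{k_0}=k_0+2$. We may assume $V>0$ and $\K<\infty$. The choices $\theta=e^{\K}$ and $\theta=4-4/(1+V)^2$ give \eqref{eq:u2} and \eqref{eq:u3}.

We claim that $g(\theta)\le\kappa_*^2\theta^2/4$ for all $\theta>0$. For $\theta=e^k\ge\theta_0$,
\[
g(\theta)=\theta(1-e^{-k})-k\le\theta\kappa_*\sqrt k-k\le\kappa_*^2\theta^2/4.
\]
It now suffices to show that $\sqrt{g(\theta)}/\theta$ increases on $(0,\theta_0]$. On $(0,2]$ it equals $1/(2+\sqrt{4-\theta})$. On $[2,\theta_0]$ its derivative has the sign of $(\theta+1)\sqrt{\theta e^{2-\theta}}-4$. The first term here is log-concave and exceeds $4$ at both endpoints, hence throughout. This proves the claim. Taking $\theta=2V/\kappa_*^2$ in \eqref{eq:dual} yields \eqref{eq:u1}.

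The point mass at $0$ has $\Kg=1$ and $V=1-e^{-\Lambda}$. This gives the equality cases. Since $\Lambda=\lambda$ for $Po(\lambda)$, it also gives $\kappa(\lambda)\ge(1-e^{-\lambda})/\sqrt\lambda$, and so $\max\kappa(\lambda)=\kappa_*$.

The upper bound in \eqref{eq:small} is an evaluation of \eqref{eq:ES}. To recall why \eqref{eq:ES} holds, put $F(x)=\Pr(X\le x)$ and write $f=f(0)+\sum_x\Delta f(x)\mathbb I_{(x,\infty)}$. Then
\[
V=\tfrac12\E_p|f-\E_pf|\le\sum_x F(x)(1-F(x))|\Delta f(x)|,
\]
and \eqref{eq:L1} applies. We must check that $F(1-F)/p\le1-e^{-\lambda}$ for $\lambda\le3/2$. At $x=0$ there is equality. Let
\[
\varrho(\lambda)=\frac{1-F(2)}{p(2)}=\frac\lambda3+\frac{\lambda^2}{12}+\cdots.
\]
This function is convex, vanishes at $0$, and $\varrho(3/2)<0.77<1-e^{-3/2}$. Hence $\varrho(\lambda)\le1-e^{-\lambda}$ on $(0,3/2]$. This settles all $x\ge2$, because $(1-F)/p$ decreases. At $x=1$ the required inequality is $e^\lambda\le1+\lambda+\lambda^2$, which is equivalent to $\varrho(\lambda)\le1$.
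\end{proof}

For ultra log-concave targets, combining \cite{LRS} with Pinsker's inequality gives \eqref{eq:u1} with $1/\sqrt2$ in place of $\kappa_*$. By \eqref{eq:u3}, the constant drops to $1/2+o(1)$ as $\K\to0$, uniformly over this class.

\subsection{The Gaussian constant and its discrete consequences}

\begin{theorem}\label{th:gauss}
Let $\gamma$ be the standard Gaussian law on $\R^d$. Let $q=h^2\gamma$ be a probability measure with $0\le h\in H^1(\gamma)$, and $J(q)=4\int|\nabla h|^2d\gamma$. Then
\[
\TV(\gamma,q)\le\frac{\sqrt{\log2}}2\sqrt{J(q)}.
\]
The constant is optimal for every $d\ge1$.
\end{theorem}

\begin{proof}
We use Ehrhard's rearrangement theorem \cite{Eh} (see also \cite{CK}): the nondecreasing function $h^*$ on the Gaussian line which has the same distribution as $h$ is locally absolutely continuous, and $\int(h^{*\prime})^2\phi\,dx\le\int|\nabla h|^2d\gamma$. As $V$ depends only on the distribution of $h$, we may assume that $d=1$, that $h$ is nondecreasing, and that $V>0$.

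Choose $t$ with $h(t)=1$, and put $u=2\Phi(t)-1$ and $v=V-u$. Then $q((t,\infty))=\frac{1-u}2+V$, and in particular $-u<v<1$. Take $\tau=V/L$, $\alpha$, $\beta$ and $P^\pm$ from Lemma \ref{lem:gauss}. Define $Z_+$ on $(-\infty,t]$ and $Z_-$ on $(-\infty,-t]$ by \eqref{eq:Z}, with $\nu=\alpha$ and $\nu=-\beta$ respectively. Then
\begin{align*}
\frac{1-u^2}4\big(Z_+(t)+Z_-(-t)\big)&=P^+(u)+P^-(-u)+\frac{1-u}{2\alpha}-\frac{1+u}{2\beta}\\
&=P^+(u)+P^-(-u)-\frac L{1-v^2}\le0.
\end{align*}
Since $Z_+>0$, we get $Z_-(-t)<0$ and $1/Z_+(t)+1/Z_-(-t)\ge0$.

By \eqref{eq:ZP}, both functions satisfy $Z'\ge1/\phi-\nu\phi Z^2$. In particular $Z_-$ can cross zero only upwards, so $Z_-<0$ on all of $(-\infty,-t]$. For locally absolutely continuous $g$ we therefore have, for either function $Z$,
\[
\Big(\frac{g^2}Z\Big)'\le\frac{2gg'}Z-\frac{g^2}{\phi Z^2}+\nu g^2\phi\le(g'^2+\nu g^2)\phi.
\]
Integrate this with $Z=Z_+$ and $g=h$, and then with $Z=Z_-$ and $g(x)=h(-x)$. In the first case the boundary term at $-\infty$ vanishes, because $0\le h^2/Z_+\le\alpha\Phi$ on $(-\infty,t]$. In the second case $g^2/Z_-\le0$, so that term can be dropped. Adding the two inequalities,
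\[
0\le\frac1{Z_+(t)}+\frac1{Z_-(-t)}\le\int h'^2d\gamma+\alpha\,q((-\infty,t])-\beta\,q((t,\infty))=\frac{J(q)}4-\frac{V^2}L.
\]

For optimality, let $\xi$ be a smooth, odd, nondecreasing function of the first coordinate, with $\xi'$ compactly supported and not identically zero. For $q=(1+\eta\xi)\gamma$ and $\eta\downarrow0$,
\begin{equation}\label{eq:test}
\frac V{\sqrt{J(q)}}\longrightarrow\frac{\int|\xi|\,d\gamma}{2(\int\xi'^2d\gamma)^{1/2}}=\frac{\int\xi'(x)\Phi(-|x|)\,dx}{2(\int\xi'^2\phi\,dx)^{1/2}}.
\end{equation}
Let $\xi'$ approach $\Phi(-|x|)/\phi(x)$ in $L^2(\gamma)$. By the first assertion of Lemma \ref{lem:gauss}, the ratio tends to $\frac12\sqrt L$.
\end{proof}

\begin{theorem}\label{th:limit}
Let $p_n$ be log-concave mass functions. Suppose that $\mu_n\in\R$, $\sigma_n\to\infty$ and $\sigma_np_n(\lfloor\mu_n+\sigma_nt\rfloor)\to\phi(t)$ locally uniformly in $t$. Then
\[
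\lim_{n\to\infty}\frac{\kappa_J(p_n)}{\sigma_n}=\lim_{n\to\infty}\frac{\kappa_K(p_n)}{\sigma_n}=\frac{\sqrt{\log2}}2.
\]
In particular $\kappa(\lambda)\to\frac12\sqrt{\log2}$ as $\lambda\to\infty$.
\end{theorem}

\begin{proof}
Let $\I$ denote either functional, and regard $p_n$ as a law on the grid $(\Z-\mu_n)/\sigma_n$. For the lower bound take $q/p_n=1+\eta(\xi-\E_{p_n}\xi)$, with $\xi$ as in \eqref{eq:test}. As $\eta\downarrow0$ and then $n\to\infty$, the ratio $V/(\sigma_n\sqrt{\I})$ tends to the right side of \eqref{eq:test}.

For the upper bound let $q_n=f_np_n$, $V_n=\TV(p_n,q_n)$ and $\epsilon_n=\sigma_n\sqrt{\I(p_n,q_n)}\in(0,\infty)$. Suppose that $V_n/\epsilon_n\to\rho\in(0,\infty]$ along a subsequence. We show that $\rho\le\frac12\sqrt L$, passing to further subsequences when needed. Since $V_n\le1$, we may assume that $\epsilon_n\to\epsilon\in[0,\infty)$.

\emph{Compactness.} Interpolate $f_n$ linearly. On each cell of the grid let $f_n^\circ$ be the value of $f_n$ at the left endpoint (for $\Kg$) or at the right endpoint (for $\Jg$). The local limit assumption gives, for each $R$,
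\begin{equation}\label{eq:energy}
\int_{-R}^R\frac{f_n'^2}{f_n^\circ}\,d\gamma\le(1+o(1))\epsilon_n^2.
\end{equation}
Now $(\sqrt y-\sqrt s)^2\le(y-s)^2/\max\{y,s\}$. By Cauchy--Schwarz, the oscillation of $\sqrt{f_n}$ on a compact interval is therefore $O(\epsilon_n)$. As $\E_{p_n}f_n=1$, the $f_n$ are locally uniformly bounded. By \eqref{eq:energy}, the functions $\xi_n=(f_n-f_n(0))/\epsilon_n$ are bounded in $H^1_{\rm loc}$. We may assume that $\xi_n\to\xi$ locally uniformly and weakly in $H^1_{\rm loc}$.

\emph{Tails.} Let $\xi_n^R$ be $\xi_n$ made constant beyond the grid points nearest to $\pm R$, and let $\xi^R$ be $\xi$ made constant beyond $\pm R$. By log-concavity, $p_n((x,\infty))/p_n(x)$ is nonincreasing and $p_n((-\infty,x])/p_n(x)$ is nondecreasing. Telescoping and \eqref{eq:L1} thus give
\[
\limsup_n\E_{p_n}|\xi_n-\xi_n^R|\le\frac{\Phi(-R)}{\phi(R)}\le\frac1R.
\]
Restricting to compact sets and passing to the limit, we also get $\int|\xi-\xi^R|\,d\gamma\le1/R$. Hence $\xi\in L^1(\gamma)$ and $\E_{p_n}\xi_n\to\int\xi\,d\gamma$. Put $\zeta=\xi-\int\xi\,d\gamma$. Since $f_n=1+\epsilon_n(\xi_n-\E_{p_n}\xi_n)$, the same tail bounds give
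\[
\rho=\tfrac12\int|\zeta|\,d\gamma,\qquad f_n\to f:=1+\epsilon\zeta\ge0\quad\text{locally uniformly}.
\]

\emph{Conclusion.} By \eqref{eq:energy} and weak lower semicontinuity, $\int\zeta'^2/(f+\eta)\,d\gamma\le1$ for every $\eta>0$. If $\epsilon>0$, apply Theorem \ref{th:gauss} to the density $(f+\eta)/(1+\eta)$ and let $\eta\downarrow0$. If $\epsilon=0$, then $\int\xi'^2d\gamma\le1$. In that case apply it to $1+\eta(\xi^R-\int\xi^Rd\gamma)$, and let $\eta\downarrow0$ and then $R\to\infty$. Either way $\rho\le\frac12\sqrt L$.
\end{proof}

For large $\lambda$, the constant $\sqrt{2/e}$ of \cite{LS} is thus more than twice the optimal one. We have determined $\kappa(\lambda)$ for $\lambda\le3/2$, its maximum, and its limit. We have not determined its exact value at a given $\lambda>3/2$.

\appendix
\section{Proofs and examples for Section \ref{sec:tools}}

\subsection{Proof of Lemma \ref{lem:ulc}}\label{app:ulc}

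Replacing $f$ by $\min\{f,n\}+1/n$ does not increase $\I_p(f)$. By Fatou's lemma, it suffices to prove $\E_pH(f)\le H(\E_pf)+\Lambda\I_p(f)$ for $f$ bounded and bounded away from $0$. If $S$ is finite, set $\Delta f(\max S)=0$.

We use the birth process of \cite{KL,LRS}. Let $U_1,U_2,\ldots$ be independent uniform variables on $[0,1]$, independent of $X$, and put $X_t=\#\{i\le X:U_i\le t\}$. Given the path up to time $t<1$, with $X_t=x$, the remainder $R=X-x$ has mass function
\[
r(k)\propto(x+k)!\,p(x+k)\,(1-t)^k/k!.
\]
So $(X_t)$ is a Markov birth process with rate $\rho_t(x)=\E[R]/(1-t)$, and this rate is zero at $x=\max S$.

Let $x<\max S$. Given $X_t=x+1$, the variable $X-x$ has the size-biased law $kr(k)/\E[R]$; let $R^*$ have this law. The likelihood ratio of $R^*$ to $R$ is increasing. That of $R^*-1$ to $R$ is proportional to $(k+1)r(k+1)/r(k)$, which is nonincreasing by ultra log-concavity. Hence $R^*-1\le R\le R^*$ in the stochastic order. This has two consequences.

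First, $\rho_t(x)$ is nonincreasing in $x$. So $\rho_t(x)\le\rho_t(0)=G'(1-t)/G(1-t)$, where $G(s)=\E[s^X]$. The rates are thus bounded, and $\int_0^1\rho_t(0)\,dt=\Lambda$.

Second, $0\le\Pr(R^*>k)-\Pr(R>k)\le r(k)$. For $F_t(x)=\E[f(X)\mid X_t=x]$, summation by parts then gives $|\Delta F_t(x)|\le\E|\Delta f(x+R)|$. By Cauchy--Schwarz,
\[
\frac{(\Delta F_t(x))^2}{F_t(x)}\le\E\Big[\frac{(\Delta f(X))^2}{f(X)}\,\Big|\,X_t=x\Big].
\]
The backward equation $\partial_tF_t=-\rho_t\Delta F_t$, Dynkin's formula and \eqref{eq:breg} now yield
\[
\E_pH(f)-H(\E_pf)=\int_0^1\E\big[\rho_t(X_t)D_H(F_t(X_t+1),F_t(X_t))\big]dt\le\Lambda\I_p(f).
\]

It remains to check \eqref{eq:breg} for $H=H_\delta$. This function is $C^1$. Its second derivative equals $0$, $2\sqrt\delta\,s^{-3/2}$ and $1/s$ on the three pieces. Thus $0\le H''(s)\le2/s$, and $H''$ decreases on $(\delta,\infty)$. Taylor's formula settles the case $y\ge s$, and the case $y<s\le\delta$ is trivial.

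Next let $y\le\delta<s$. If $s\le4\delta$, then $H(s)=sH'(s)^2/4$, so that
\[
D_H(y,s)=(s-y)H'(s)-sH'(s)^2/4\le(s-y)^2/s.
\]
If $s\ge4\delta$, then $D_H(y,s)=s-yH'(s)\le s-2y\le(s-y)^2/s$.

Finally consider $y\mapsto(s-y)^2/s-D_H(y,s)$ on $[\delta,s]$. Its second derivative is increasing and is nonnegative at $s$, so it is first concave (possibly on an empty range) and then convex. It vanishes together with its derivative at $s$, and it is nonnegative at $\delta$. It is therefore nonnegative throughout. \qed

\subsection{Proof of Lemma \ref{lem:gauss}}\label{app:gauss}

\emph{The function $W$.} The odd Taylor series of $x=\sqrt2\,\mathrm{erf}^{-1}(w)=\sqrt{\pi/2}\,w+\cdots$ converges on $(-1,1)$ and has nonnegative coefficients \cite{Ca}. Since $d\phi(x)/dw=-x/2$, we have $\phi(x)/\phi(0)=1-\sum_{k\ge1}e_kw^{2k}$ with $e_k\ge0$, $e_1=\pi/4$ and $\sum e_k=1$. Dividing by $1-w^2$ gives
\[
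W(w)=\frac\pi8\Big(1+\sum_{k\ge1}r_kw^{2k}\Big)^{-2},\qquad1-\frac\pi4=r_1\ge r_2\ge\dots\ge0.
\]
So $W$ is even, $W\le\pi/8$, and $\dot W>0$ on $(-1,0)$. For $|w|\le1/2$,
\begin{equation}\label{eq:W}
\frac\pi8-W(w)\le\frac\pi3r_1w^2\le0.225\,w^2,\qquad W(w)\ge W(\tfrac12)=0.3481\ldots>\frac L2.
\end{equation}
Here we used $\Phi^{-1}(3/4)\approx0.67449$ and $\phi(\Phi^{-1}(3/4))\approx0.31778$.

\medskip\noindent\emph{Exact solutions.} Let $\nu\ne0$. Suppose that $N'=\nu-N(N+x)$ on a half-line extending to $-\infty$, and that $N(x)+x\to0$ as $x\to-\infty$. Then $Z=N/(\nu\phi)$ makes the left side of \eqref{eq:ZP} vanish. Hence
\[
P_\nu=\frac{1-a}\nu\Big(\frac{aN}\phi-1\Big)\quad\text{solves}\quad\dot P_\nu+P_\nu+\nu P_\nu^2=W,\qquad P_\nu(-1+)=0.
\]
For $\nu>-1$ we take $N=\psi'/\psi-x$ on $\R$, where $\psi(x)=\int_0^\infty s^\nu e^{sx-s^2/2}ds$ satisfies $\psi''=x\psi'+(\nu+1)\psi$. For $\nu=-1$ and $\nu=-2$ we take $N=-x$ and $N=1/x-x$ respectively, on $x<0$.

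Each $P_\nu$ is positive. Indeed $\dot P_\nu=W>0$ at any zero, so a nonpositive value would force $P_\nu<0$ at all earlier points. Then $\dot P_\nu=W-P_\nu(1+\nu P_\nu)>0$ near $-1$, which is incompatible with $P_\nu(-1+)=0$.

Each $P_\nu$ increases on $(-1,0)$. Indeed $\ddot P_\nu=\dot W>0$ at any zero of $\dot P_\nu$ there. A nonpositive value of $\dot P_\nu$ would thus force $\dot P_\nu<0$ at all earlier points, contradicting positivity.

If $\nu\ge-1/(4L)$, then $\frac12+\frac\nu4>\frac\pi8$. In that case the constant $1/2$ is a strict supersolution, and so $P_\nu\le1/2$.

The dot is differentiation with respect to $y=\log\frac{1+w}{1-w}$. In this variable put
\[
P_0=\int_0^\infty e^{-s}W(\,\cdot-s)\,ds,\qquad Q_\nu=\int_0^\infty e^{-s}P_\nu(\,\cdot-s)^2\,ds\quad(\nu>-1),
\]
and regard the results again as functions of $w$. Then
\begin{equation}\label{eq:PQ}
P_\nu=P_0-\nu Q_\nu,\qquad\dot P_0=W-P_0,\qquad\dot Q_\nu=P_\nu^2-Q_\nu.
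\end{equation}
The monotonicity of $P_\nu$ shows that $Q_\nu$ increases on $(-1,0]$ and that $Q_\nu(0)\le P_\nu(0)^2$.

With $b_k=4^{-k}\binom{2k}k$ we have
\begin{equation}\label{eq:centre}
2P_\nu(0)=\frac1\nu\Big(\frac{\sqrt\pi\,\Gamma(1+\frac\nu2)}{\Gamma(\frac{1+\nu}2)}-1\Big)=\int_0^1s^{\nu-1}\Big(\frac1{\sqrt{1-s^2}}-1\Big)ds=\sum_{k\ge1}\frac{b_k}{2k+\nu}.
\end{equation}
This is the beta integral for $\nu>0$, and it extends to $\nu>-1$ by analyticity. Letting $\nu\downarrow0$ gives $2P_0(0)=L$. A change of variables gives $P_0(0)=\int_{-\infty}^0\Phi^2/\phi\,dx$, which proves the first assertion of the lemma.

\medskip\noindent\emph{Two estimates for $|u|\le1/2$.} Put $M(w)=P_0(w)+P_0(-w)$ and $\ell=\pi/2-2L=0.18450\ldots$. By \eqref{eq:PQ}, $\ddot M=M-2W$. The function $E(w)=L-\ell w^2-M(w)$ satisfies $E(0)=\dot E(0)=0$ and, by \eqref{eq:W},
\[
\ddot E-E=3\ell w^2-\tfrac32\ell w^4-2\big(\tfrac\pi8-W\big)\ge\big(\tfrac{21}8\ell-0.45\big)w^2\ge0\qquad(|w|\le\tfrac12).
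\]
Variation of constants in $y$, with kernel $\sinh$, gives $E\ge0$. That is,
\begin{equation}\label{eq:M}
M(u)\le L-\ell u^2\qquad(|u|\le\tfrac12).
\end{equation}

We always have $\beta\le(1+u)^2/(4L)$, so $\beta<1$ when $|u|\le1/2$. By \eqref{eq:PQ} and \eqref{eq:centre},
\begin{equation}\label{eq:D}
D:=\beta Q_{-\beta}(0)-\alpha Q_\alpha(0)=\sum_{k\ge1}\frac{b_k}{4k^2}\cdot\frac{\tau^2(1-v^2)/(2k)-v\tau}{(1-\frac\beta{2k})(1+\frac\alpha{2k})}.
\end{equation}
We claim that
\begin{equation}\label{eq:Dbound}
D\le\ell u^2+Lv^2\qquad(|u|\le\tfrac12).
\end{equation}
Since $v=L\tau-u$,
\[
\frac{\tau^2}4-v\tau=u\tau-\big(L-\tfrac14\big)\tau^2\le\frac{u^2}{4L-1}\le0.1411.
\]
Therefore
\[
\Big(1-\frac\beta{2k}\Big)\Big(1+\frac\alpha{2k}\Big)\ge1-\frac1k\Big(\frac{\tau^2}4-v\tau\Big)\ge1-\frac{0.1411}k,
\]
and for $k\ge2$ the numerator $\tau^2(1-v^2)/(2k)-v\tau$ is at most $u^2/(4L-1)$. Differentiating \eqref{eq:centre} at $\nu=0$ gives $\sum_{k\ge1}b_k/k^2=\pi^2/6-2L^2$, whence $\sum_{k\ge2}b_k/(2k^2)<0.0921$. Treating $k=1$ separately, we obtain
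\[
2D\le0.292\,(\tau^2/2-v\tau)_++0.056\,u^2.
\]
If the positive part vanishes, \eqref{eq:Dbound} follows at once. Otherwise, substitute $\tau=(u+v)/L$ to write
\[
2\ell u^2+2Lv^2-0.056\,u^2-0.292\,(\tau^2/2-v\tau)=A_1u^2-A_2uv+A_3v^2.
\]
Here $A_1=0.0091\ldots$, $A_2=0.1864\ldots$ and $A_3=1.503\ldots$. Since $A_2^2<0.035<0.054<4A_1A_3$, this form is nonnegative, and \eqref{eq:Dbound} follows.

\medskip\noindent\emph{Case 1: $0\le u\le1/2$.} Take $P^+=P_\alpha$ and $P^-=P_{-\beta}$. Then
\begin{equation}\label{eq:sum}
P^+(u)+P^-(-u)=M(u)+\beta Q_{-\beta}(-u)-\alpha Q_\alpha(u).
\end{equation}
We know that $Q_{-\beta}(-u)\le Q_{-\beta}(0)$. Put $s=\sqrt{Q_\alpha(0)}\le P_\alpha(0)$. On $[0,1/2]$, \eqref{eq:W} gives
\[
s+\alpha s^2\le P_\alpha(0)+\alpha Q_\alpha(0)=L/2<W.
\]
So $\dot P_\alpha>0$ wherever $P_\alpha=s$, and $P_\alpha\ge s$ on this interval. Then $\dot Q_\alpha\ge s^2-Q_\alpha$, which gives $Q_\alpha(u)\ge Q_\alpha(0)$. By \eqref{eq:M} and \eqref{eq:Dbound}, the sum \eqref{eq:sum} is at most
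\[
M(u)+D\le L(1+v^2)\le L/(1-v^2).
\]

\medskip\noindent\emph{Case 2: $u<0$.} Here $v>|u|$ and $\beta\le v(1-v)/L\le1/(4L)$. If $v\ge1/2$, the constants $P^+=\pi/8$ and $P^-=1/2$ will do, since $\pi/8+1/2<4L/3$.

If $v<1/2$, take $P^+=P_\alpha$ and $P^-=P_{-\beta}$ again. Both lie in $[0,1/2]$. By \eqref{eq:PQ}, the functions $Q_\alpha$ and $Q_{-\beta}$ satisfy $|\dot Q|\le1/4$, and hence $|dQ/dw|\le2/3$ on $[-1/2,1/2]$. Also $\tau/2<v$, so $D\le0$ by \eqref{eq:D}. The sum \eqref{eq:sum} is therefore at most
\[
L+\tfrac23(\alpha+\beta)|u|=L+\frac{4|u|(v-|u|)}{3L}\le L+\frac{v^2}{3L}\le L(1+v^2).
\]

\medskip\noindent\emph{Case 3: $u>1/2$.} Note that a $\nu$-supersolution is also one for any larger $\nu$.

If $\beta\le1$, take $P^-=P_{-1}$. Then $P^-(-u)\le P_{-1}(-\frac12)=0.3520\ldots<L-0.34$.

If $\beta>1$, the bound $\beta\le(1+u)^2/(4L)$ gives $u>0.665$ and $\beta<3/2$. Take $P^-=(P_{-1}+P_{-2})/2$. The classical Mills ratio bound $\Phi(x)/\phi(x)\ge|x|/(1+x^2)$ for $x<0$ says that $P_{-2}\ge P_{-1}$. Thus
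\[
\dot P^-+P^--\tfrac32(P^-)^2-W=\tfrac18(P_{-2}-P_{-1})(5P_{-2}-P_{-1})\ge0.
\]
At $x=-0.96$ we have $a\approx0.16853$ and $\phi\approx0.25164$. At this point $w>-0.665$, $P_{-1}<0.30$ and $P_{-2}<0.44$. By monotonicity, $P^-(-u)<0.37<L-0.32$.

In both subcases $u\ge u_0$ and $P^-(-u)\le L-s_0$, where $(u_0,s_0)$ is $(0.5,0.34)$ or $(0.66,0.32)$. Take the constant $P^+=s_0+Lv^2$. With $k=s_0^2/L$,
\[
P^++\alpha(P^+)^2\ge s_0+Lv^2+k(u_0+v)(1+v)\ge s_0+ku_0-\frac{k^2(1+u_0)^2}{4(L+k)}.
\]
The right side equals $0.405\ldots$ in the first subcase and $0.399\ldots$ in the second. Both exceed $\pi/8=0.392\ldots$. So $P^+$ is an $\alpha$-supersolution, and $P^+(u)+P^-(-u)\le L(1+v^2)$. \qed

\subsection{Examples for the criterion}\label{app:ex}

First take $p$ on $\N$ with $p(x)\asymp x^{-s}$ as $x\to\infty$, where $s>1$. Suppose that $z_B\ge T$ for some $B$, with $c=p$. Then $z(x)\gtrsim x^{k-s}$ holds with $k=1$. Whenever this bound holds for some $k$, summing \eqref{eq:rec} gives
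\[
z(x)\ge\sum_{y=x}^{2x}\frac{z(y+1)^2}{Bp(y)}\gtrsim x^{2k+1-s}.
\]
Finitely many iterations contradict $z\le1$. Hence $\kappa_K(p)=\infty$. For such targets, the dependence on $q$ of the constant in \cite[Theorem 3.2]{LS} cannot be removed.

Next divide $\{1,2,\ldots\}$ into consecutive blocks of lengths $1,2,3,\ldots$. Let $p$ equal $\pi_n>0$ on block $n$, and place the remaining mass at $0$. We require $\pi_1\le1/4$ and $n\pi_n\le\frac12(n-1)\pi_{n-1}$ for $n\ge2$. Then $p(0)\ge1/2$, we may take $m=0$, and $T\le2n\pi_n$ on block $n$.

Take $B=1$ and $c=p$. Then $z(1)\ge1/2$, so $z$ dominates the solution $\underline z$ of \eqref{eq:rec} started from $\underline z(1)=1/2$. The value of $\underline z$ at the first site of block $n$ depends only on $\pi_1,\ldots,\pi_{n-1}$. Within the block, $\zeta=\underline z/\pi_n$ satisfies $\zeta(x+1)+\zeta(x+1)^2=\zeta(x)$. We can thus choose each $\pi_n$ in turn so small that $\zeta\ge2n$ on the whole block. Then $B(p,p)\le1$, and Theorem \ref{th:all} gives $\kappa_K(p)\le2$.

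On the other hand, the ratio in \eqref{eq:ES} is at least $(n-1)/2$ at the first site of block $n$. A tent function of slope $1$ vanishing at the ends of that block has variance of order $n^3\pi_n$, while $\sum p(\Delta g)^2$ is of order $n\pi_n$. So this target satisfies no Poincar\'e inequality.

\end{document}
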